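# Twist moves and links of bounded width

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $L_0,L_1,L_2,\dots$ be unoriented framed links in $S^3$ which coincide outside a ball, such that $L_j$ meets the ball in two strings with $j$ half-twists. Let $L_\infty$ be the link with the other crossingless tangle in the ball. Given a commutative ring $R$, a unit $a\in R$, and $b_0,\dots,b_n,b_\infty\in R$, the *skein module of degree $n$* is the $R$-module $\mathcal S_n$ generated by framed links subject to
$$
b_0L_0+b_1L_1+\dots+b_nL_n+b_\infty L_\infty=0,\qquad L^{(1)}=aL, \tag{1}
$$
where $L^{(1)}$ is $L$ with one more twist in the framing. Split union makes $\mathcal S_n$ an algebra. The *universal* case is that of indeterminate coefficients with $a,b_0,b_n$ inverted.

Relation (1) deforms the *$n$-move* $L_0\leftrightarrow L_n$. Unframed links related by a sequence of $n$-moves are called *$n$-equivalent*.

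For $n\le2$ the universal module is spanned by trivial links. For $n=3$, Montesinos and Nakanishi conjectured that every link is 3-equivalent to a trivial link [6; Problem 1.59], and Przytycki and Tsukamoto [12] conjectured that trivial links span the cubic skein module. The approach of [12] is to assemble a link from tangles with at most $2k$ endpoints. Such links are called $k$-algebraic, and both conjectures were proved there for $k=3$. Chen [2] reduced all closed 5-braids to trivial links and one exceptional link.

Dąbkowski and Przytycki [3] disproved the conjectures by means of Burnside groups of links. Their counterexamples are closed braids on five and six strings. In [4] they applied the method to other moves; see [11] for a recent account.

This leaves the question whether the conjectures admit a finite repair. Do finitely many links generate the cubic skein algebra? Failing that, is there a $k$ such that the $k$-algebraic links span it, or at least represent all 3-equivalence classes? I have not found an answer in the literature.

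We show that the answers are negative, and not only for $n=3$: for every $n\ge3$, there is no bound on the width of the links needed to represent all $n$-equivalence classes or to span the universal module $\mathcal S_n$. Our lower bound is linear in the number of braid strings, which is optimal up to a constant factor. For isotopy classes, unboundedness of the width was shown in [9].

The invariant we use is that of [3, 4]. The new points are the realization by closed braids of a whole space of tensors of degree four (Proposition 3.3), and the proof that a generic such tensor is incompatible with a small cut of a diagram (Proposition 3.7).

## 2. Definitions and statement of results

### 2.1. Width

We consider only diagrams in which each component passes through a crossing, and we regard them as 4-valent graphs. For a set $X$ of crossings, let $\partial X$ be the set of edges with exactly one end in $X$.

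A *$k$-carving* of a diagram is obtained by splitting the set of all crossings into two nonempty parts, then splitting each part in the same way, and so on down to single crossings, so that $|\partial X|\le k$ for every set $X$ which occurs. These sets are the *nodes* of the carving. The *width* $w(L)$ is the least $k$ such that some diagram of $L$ has a $k$-carving. This is the carving width of Seymour and Thomas [13], minimized over diagrams.

**Proposition 2.1.** *Let $m,k\ge2$.*

*a) A closed $m$-braid has width at most $2m$.*

*b) A $k$-algebraic link has width at most $2k$.*

*c) $w(L\sqcup L')\le\max(w(L),w(L'))$.*

*Proof.* In (a), split off the letters of a braid word one by one, starting from the end. In (b), take as nodes the sets of crossings of the tangles used in the assembly. In (c), first separate the two diagrams. A crossingless component is given a kink and is treated as in (c). $\square$

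### 2.2. The group of a link

Let $p$ be an odd prime and let $\mathfrak N$ be the variety of groups of exponent dividing $p$ and nilpotency class at most 3. The symbol $*$ denotes the coproduct in $\mathfrak N$. The *rank* of $G\in\mathfrak N$ is $\dim_{\mathbb F_p}G/G'$. We write $[g,h]=ghg^{-1}h^{-1}$.

Let $F$ be a free group of $\mathfrak N$ and $V=F/F'$. Then $F'$ is abelian, $F'/\gamma_3F=\Lambda^2V$, and the central subgroup $\gamma_3F$ is the following space $\mathcal L(V)$.

- If $p\ge5$, it is the degree 3 part of the free Lie algebra on $V$ (Lazard [7]).
- If $p=3$, it is $\Lambda^3V$ (Levi and van der Waerden [8]).

The commutator induces a bilinear map $\Lambda^2V\times V\to\mathcal L(V)$, $(\omega,v)\mapsto[\omega,v]$. For $p=3$ it is $\omega\wedge v$. These identifications are natural with respect to homomorphisms of free groups.

Given a link $L$, take the quotient of $\pi_1(S^3\setminus L)$ by the squares of the meridians, and in it the subgroup of products of an even number of meridians. Let $G(L)$ be the largest quotient of this subgroup which belongs to $\mathfrak N$. For $p=3$ it is the third Burnside group of [3]. The following facts are known [3, 4, 15]; we recall the proof.

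**Proposition 2.2.** *a) Fix an edge $e_0$ of a diagram of $L$. In $\mathfrak N$, the group $G(L)$ is presented by generators $y_e$, one for each edge, the relation $y_{e_0}=1$, and the relations*
$$
y_{o'}=y_o,\qquad y_{u'}=y_o\,y_u^{-1}y_o \tag{2}
$$
*for each crossing with upper edges $o,o'$ and lower edges $u,u'$.*

*b) If $L$ and $L'$ are $p$-equivalent, then $G(L)\cong G(L')$.*

*Proof.* a) The Wirtinger presentation gives involutions $x_e$ and relators $x_ox_{o'}$ and $x_ox_ux_ox_{u'}$. The even subgroup of the free product of the groups $\langle x_e\rangle$ is freely generated by the elements $y_e=x_{e_0}x_e$, $e\ne e_0$. Conjugation by $x_{e_0}$ inverts each $y_e$. Both the relators and their conjugates by $x_{e_0}$ give (2).

b) The successive arcs of a twist region satisfy $y_{j+1}=y_jy_{j-1}^{-1}y_j$. Hence $y_j=(y_1y_0^{-1})^jy_0$, and $(y_p,y_{p+1})=(y_0,y_1)$. $\square$

### 2.3. The main result

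**Theorem 2.3 (Main Theorem).** *Let $n\ge3$. For every sufficiently large odd $m$ there is a closed $m$-braid $L$ such that*
$$
w(L')>\frac{m-1}{7}
$$
*for every link $L'$ which is $n$-equivalent to $L$. If $n$ is odd, then $L$ can be chosen to be a knot.*

**Corollary 2.4.** *Let $n\ge3$, and suppose that the ideal*
$$
J=(a-1,\ b_0+b_n,\ b_1,\dots,b_{n-1},\ b_\infty)
$$
*of $R$ is proper, as it is in the universal case. Then there is no $k$ such that links of width at most $k$ span $\mathcal S_n$. In particular, $\mathcal S_n$ is not spanned by $k$-algebraic links for any $k$, and it is not finitely generated as an $R$-algebra.*

*Proof.* Given $k$, Theorem 2.3 provides an $n$-equivalence class which contains no link of width at most $k$. Its characteristic function respects (1) modulo $J$. So it defines a nonzero $R$-linear map $\mathcal S_n\to R/J$ which vanishes on all links of width at most $k$. The other assertions follow from Proposition 2.1(b,c). $\square$

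For example, the corollary applies over $\mathbb Z$ to the relation $L_3-3L_2+3L_1-L_0=0$ with $a=1$, where $J=(3)$.

**Remark 2.5.** Two limitations should be noted. Corollary 2.4 says nothing about coefficients for which $J=R$, for instance about the field of fractions of the universal ring. Also, our examples for $n=4$ have many components, so they do not bear on Nakanishi's conjecture that every *knot* is 4-equivalent to the unknot (see [14] for its present state).

## 3. Proof of Main Theorem

If $d$ divides $n$, then an $n$-move is a sequence of $d$-moves. So, apart from the assertion about knots, it suffices to treat $n=4$ and the case where $n$ is an odd prime $p$. The first case needs only linking numbers.

In the second case we compare two descriptions of $G(L)$. Certain braids act trivially on a free group of $\mathfrak N$ modulo $\gamma_3$. The action of such a braid is recorded by a tensor of degree four, and these tensors add when braids are multiplied. Thus one computation on five strings (three if $p\ge5$) yields a space of tensors whose dimension is of order $m^4$.

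On the other hand, a link of width $k$ has a group which becomes a coproduct of two large factors after $k$ elements are killed. This imposes on the order of $m^4$ linear conditions on the tensor, whereas such a decomposition is specified by only $O(km^2)$ parameters.

### 3.1. Easy case: $n=4$

Let $L$ be the $(m,m)$ torus link, $m\ge2$. A 4-move preserves the components and their linking numbers modulo 2. Hence, in any diagram of a link $L'$ which is 4-equivalent to $L$, any two of the $m$ components cross.

Take a $k$-carving of such a diagram. Let $X$ be a minimal node which contains all the crossings of some component. Then every component passes through $X$. Since $|X|\ge2$, the node $X$ splits into nodes $X_1,X_2$.

By minimality, a component which passes through $X_i$ also leaves $X_i$, so it contains at least two edges of $\partial X_i$. Thus at most $k/2$ components pass through each $X_i$. Therefore $m\le k$, that is, $w(L')\ge m$.

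### 3.2. Braids with a prescribed group

From now on, $p$ is an odd prime, $m\ge5$ is odd, and $r=m-1$.

Consider the free product of $m$ groups $\langle x_i\rangle$ of order two. Its even subgroup is free on $g_i=x_ix_{i+1}$, $1\le i\le r$. Let $W$ be the quotient of the free product by the verbal subgroup of the even subgroup corresponding to $\mathfrak N$. The even subgroup $F$ of $W$ is then free of rank $r$ in $\mathfrak N$.

The braid group $B_m$ acts on $W$ by Artin's formulas
$$
\sigma_i:\quad x_i\mapsto x_ix_{i+1}x_i,\qquad x_{i+1}\mapsto x_i,\qquad x_j\mapsto x_j\quad(j\ne i,i+1).
$$
For the closure $\hat\beta$ of a braid $\beta$, the group $G(\hat\beta)$ is the quotient of $F$ by the normal closure in $W$ of the elements $\beta(x_i)x_i^{-1}$.

Let $e_1,\dots,e_m$ be the standard basis of $\mathbb F_p^m$. For $g=x_{i_1}x_{i_2}x_{i_3}\cdots\in W$ set
$$
\bar g=e_{i_1}-e_{i_2}+e_{i_3}-\cdots.
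$$
Then $\overline{gh}=\bar g\pm\bar h$, with the plus sign for even $g$ and the minus sign for odd $g$. This map identifies $V=F/F'$ with the space of vectors of coordinate sum zero, which has the basis $a_i=\bar g_i=e_i-e_{i+1}$.

Define a skew form on $\mathbb F_p^m$ by $\langle e_i,e_j\rangle=\operatorname{sign}(j-i)$. We have
$$
\langle e_i,a_j\rangle=-1\ \text{ for } j\in\{i-1,i\},\qquad \langle e_i,a_j\rangle=0\ \text{ otherwise}. \tag{3}
$$
The map $g\mapsto\bar g$ is equivariant if $\sigma_i$ acts on $\mathbb F_p^m$ by the transvection $y\mapsto y-\langle y,a_i\rangle a_i$. In particular, the form is $B_m$-invariant. Its restriction to $V$ is nondegenerate because $r$ is even. So the map $y\mapsto y^\flat=\langle y,\cdot\,\rangle|_V$ is an equivariant surjection $\mathbb F_p^m\to V^*$.

We say that a braid $\beta$ has *defect* $\varphi\in\operatorname{Hom}(\mathbb F_p^m,\mathcal L(V))$ if
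$$
\beta(g)=\varphi(\bar g)\,g\qquad\text{for all } g\in W. \tag{4}
$$
This is a variant of the second Johnson homomorphism, and Lemma 3.2 below is the counterpart of Morita's formula [10] for a separating twist.

**Lemma 3.1.** *a) It suffices to check (4) for $g=x_1,\dots,x_m$.*

*b) If $\beta,\beta'$ have defects $\varphi,\varphi'$ and $\alpha\in B_m$, then $\beta\beta'$ has defect $\varphi+\varphi'$, and $\alpha\beta\alpha^{-1}$ has defect $\alpha\varphi\alpha^{-1}$.*

*c) If $\beta$ has defect $\varphi$, then $G(\hat\beta)=F/\operatorname{im}\varphi$.*

*Proof.* An even element of $W$ centralizes $\mathcal L(V)$. An odd element acts by conjugation as $-1$ on $V$, hence as $-1$ on $\mathcal L(V)$. Together with $\overline{gh}=\bar g\pm\bar h$, this shows that $g\mapsto\varphi(\bar g)g$ is an endomorphism of $W$, which gives (a). It also shows that any subspace of $\mathcal L(V)$ is normal in $W$, which gives (c).

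By (4), a braid with a defect fixes $\mathcal L(V)$ pointwise. Now (b) follows by substitution. $\square$

For $\xi\in V^*$, let $\iota_\xi$ be the contraction, so that $\iota_\xi(u\wedge v)=\xi(u)v-\xi(v)u$. For $\omega\in\Lambda^2V$ define $\Theta_\omega\in\operatorname{Hom}(V^*,\mathcal L(V))$ by
$$
\Theta_\omega(\xi)=[\omega,\iota_\xi\omega].
$$

**Lemma 3.2.** *For $d=3,5$, the braid $\delta_d=(\sigma_1\cdots\sigma_{d-1})^{2d}\in B_m$ has defect $y\mapsto\Theta_{\omega_d}(y^\flat)$, where*
$$
\omega_3=-a_1\wedge a_2,\qquad \omega_5=-(a_1\wedge a_2+a_1\wedge a_4+a_3\wedge a_4).
$$

*Proof.* Put $z=x_1\cdots x_d$ and $c=z^2$. The braid $\delta_d$ is the square of the full twist on the first $d$ strings. Hence it sends $x_i$ to $cx_ic^{-1}$ for $i\le d$ and fixes $x_i$ for $i>d$. We have
$$
c=g_1g_2^{-1}g_1^{-1}g_2\quad(d=3),\qquad
c=g_1g_3g_4^{-1}g_3^{-1}g_2^{-1}g_1^{-1}g_2g_4\quad(d=5).
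$$
So $c\in F'$. Erasing all the generators but two, we see that the class of $c$ in $\Lambda^2V$ is $\omega_d$.

Since $c$ commutes with $z$, for $i\le d$ we get
$$
\delta_d(x_i)x_i^{-1}=[c,x_iz^{-1}]=[\omega_d,\;e_i-\bar z].
$$
For $d=3$ the vectors $e_i-\bar z$, $i=1,2,3$, are $a_2,\ a_2-a_1,\ -a_1$. For $d=5$ they are
$$
a_2+a_4,\quad a_2+a_4-a_1,\quad a_4-a_1,\quad a_4-a_1-a_3,\quad -a_1-a_3 .
$$
By (3), these are exactly the contractions of $\omega_d$ with $e_i^\flat$. For $i>d$ the contraction is zero. It remains to apply Lemma 3.1(a). $\square$

For any finite-dimensional $\mathbb F_p$-space $V$, define a subspace $T(V)\subset\operatorname{Hom}(V^*,\mathcal L(V))$ as follows.

- If $p=3$, it consists of the maps $\xi\mapsto\iota_\xi\Omega$ with $\Omega\in\Lambda^4V$.
- If $p\ge5$, it is spanned by the maps $\Theta_{u\wedge v}$ with $u,v\in V$.

For $V=F/F'$ and $\Theta\in T(V)$, put $G_\Theta=F/\operatorname{im}\Theta$. This group has rank $r$.

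**Proposition 3.3.** *For every $\Theta\in T(V)$ there is $\beta\in B_m$ with $G(\hat\beta)\cong G_\Theta$.*

*Proof.* Let $T'$ be the set of all $\Theta\in\operatorname{Hom}(V^*,\mathcal L(V))$ such that $y\mapsto\Theta(y^\flat)$ is the defect of a braid. By Lemmas 3.1(b) and 3.2, it is a subspace which contains $\Theta_{\alpha\omega_d}$ for all $\alpha\in B_m$ and $d=3,5$. By Lemma 3.1(c), it is enough to show that $T(V)\subset T'$.

Let $p=3$. Then $\Theta_\omega(\xi)=\iota_\xi(\tfrac12\omega\wedge\omega)$, and
$$
\tfrac12\,\omega_5\wedge\omega_5=a_1\wedge a_2\wedge a_3\wedge a_4=(e_1-e_5)\wedge\dots\wedge(e_4-e_5).
$$
The braid $\sigma_i^{-1}$ sends $e_i$ to $e_{i+1}$ and fixes $e_j$ for $j\ne i,i+1$. So, given $i_1<\dots<i_4<m$, we can move $e_5$ to $e_m$, then $e_4$ to $e_{i_4}$, and so on, without disturbing the other four vectors at any stage. The resulting braid takes the above 4-vector to
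$$
(e_{i_1}-e_m)\wedge\dots\wedge(e_{i_4}-e_m).
$$
These elements form a basis of $\Lambda^4V$.

Let $p\ge5$. By a theorem of A'Campo [1], for odd $m$ the integral transvections along $a_1,\dots,a_r$ generate a subgroup of $\mathrm{Sp}_r(\mathbb Z)$ which contains the principal congruence subgroup of level 2. Hence $B_m$ maps onto $\mathrm{Sp}(V)$. Therefore $\Theta_{u\wedge v}\in T'$ whenever $\langle u,v\rangle=1$ and, by scaling, whenever $\langle u,v\rangle\ne0$.

For arbitrary $u\ne0$ and $v$, choose $v'$ with $\langle u,v'\rangle=1$. Then $\Theta_{u\wedge(v+sv')}$ is a polynomial of degree at most two in $s$. It belongs to $T'$ for at least $p-1\ge3$ values of $s\in\mathbb F_p$, hence for $s=0$. $\square$

### 3.3. Groups of links of small width

**Lemma 3.4.** *Suppose that $w(L)\le k$ and that $G(L)$ has rank $r>6$. Then the quotient of $G(L)$ by the normal closure of some $k$ elements is isomorphic to $G_1*G_2$, where the ranks of $G_1$ and $G_2$ are at least $r/3$ and $r/3-2k$ respectively.*

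*Proof.* Take a diagram with a $k$-carving. For a set $X$ of crossings, let $G_X\in\mathfrak N$ be generated by the $y_e$ for the edges with both ends in $X$. The relations are (2) at the crossings of $X$, where we put $y_e=1$ for $e\in\partial X$, together with $y_{e_0}=1$ if $y_{e_0}$ is among the generators. Let $r(X)$ be the rank of $G_X$. For the set of all crossings, $G_X=G(L)$.

Suppose that $X=X_1\sqcup X_2$ and $|\partial X_1|\le k$. At most $k$ edges join $X_1$ to $X_2$, and killing their generators turns $G_X$ into $G_{X_1}*G_{X_2}$. Hence
$$
r(X)\le r(X_1)+r(X_2)+k. \tag{5}
$$

Let $X$ be a minimal node with $r(X)>r/3$. It is not a single crossing, because a single crossing gives at most two generators. So (5) yields $r(X)\le 2r/3+k$.

Now apply the preceding observation to the partition of all crossings into $X$ and its complement $Y$. We obtain the quotient $G_X*G_Y$ of $G(L)$, and $r(Y)\ge r-k-r(X)\ge r/3-2k$. $\square$

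### 3.4. Generic tensors do not split

A surjection $\pi:V\to U$ induces a map $\pi_*:T(V)\to T(U)$ by
$$
(\pi_*\Theta)(\eta)=\pi\big(\Theta(\eta\circ\pi)\big),\qquad \eta\in U^*.
$$
It takes the tensor defined by $\Omega$ to the one defined by $\pi\Omega$, and it takes $\Theta_{u\wedge v}$ to $\Theta_{\pi u\wedge\pi v}$. So $\pi_*$ is onto.

In the next two lemmas, $U=U_1\oplus U_2$ with $U_i=\mathbb F_p^{r_i}$.

**Lemma 3.5.** *Suppose that the quotient of $G_\Theta$ by the normal closure of $k$ elements is isomorphic to $G_1*G_2$, where $G_i$ has rank $r_i$. Then there are a surjection $\pi:V\to U$ and elements $\nu_1,\dots,\nu_k\in\Lambda^2U$ such that*
$$
\operatorname{im}\pi_*\Theta\subset\mathcal L(U_1)+\mathcal L(U_2)+\sum_{j=1}^k[\nu_j,U]. \tag{6}
$$

*Proof.* Write $G_i=F_i/N_i$, where $F_i$ is free of rank $r_i$ in $\mathfrak N$ and $N_i\subset F_i'$. The group $H=F_1*F_2$ is free in $\mathfrak N$, and $H/H'=U$. The kernel $N$ of $H\to G_1*G_2$ is the normal closure of $N_1\cup N_2$. It lies in the abelian group $H'$, so $N=N_1N_2[N,H]$. If $Z$ is the image of $N$ in $\Lambda^2U$, then $[N,H]=[Z,U]$.

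If $n_i\in N_i$ and $n_1n_2\in\gamma_3H$, then the classes of $n_1$ in $\Lambda^2U_1$ and of $n_2$ in $\Lambda^2U_2$ both vanish. Thus $n_i\in\mathcal L(U_i)$, and we obtain
$$
N\cap\gamma_3H\subset\mathcal L(U_1)+\mathcal L(U_2)+[Z,U]. \tag{7}
$$

Lift the surjection $F\to G_1*G_2$ to a homomorphism $\psi:F\to H$. The induced map $\pi:V\to U$ is onto. Since $H$ is nilpotent, $\psi$ is onto too. Hence $N$ is the image under $\psi$ of the kernel of $F\to G_1*G_2$.

So $N$ is normally generated by $\psi(\operatorname{im}\Theta)\subset\gamma_3H$ and $k$ further elements. The classes $\nu_1,\dots,\nu_k\in\Lambda^2U$ of these $k$ elements therefore span $Z$. Finally,
$$
\operatorname{im}\pi_*\Theta\subset\psi(\operatorname{im}\Theta)\subset N\cap\gamma_3H,
$$
and (6) follows from (7). $\square$

Let $q$ be the projection of $\mathcal L(U)$ onto $\mathcal L(U)/(\mathcal L(U_1)+\mathcal L(U_2))$.

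**Lemma 3.6.** *The linear map $\Theta\mapsto q\circ\Theta$ on $T(U)$ has rank at least $\binom{r_1}2\binom{r_2}2$.*

*Proof.* The standard basis of $U$ defines a multigrading on $\operatorname{Hom}(U^*,\mathcal L(U))=U\otimes\mathcal L(U)$, and $q$ respects it. Let $u,u'$ be distinct basis vectors of $U_1$, and let $v,v'$ be distinct basis vectors of $U_2$. It is enough to find $\Theta\in T(U)$ which has degree one in each of $u,u',v,v'$ and satisfies $q\circ\Theta\ne0$. Let $u^*$ be the element of the dual basis corresponding to $u$.

For $p=3$, take $\Omega=u\wedge u'\wedge v\wedge v'$. Then $\Theta(u^*)=u'\wedge v\wedge v'$.

For $p\ge5$, take the coefficient of $st$ in $\Theta_{(u+su')\wedge(v+tv')}$. This polynomial has degree at most two in each of $s$ and $t$, so its coefficients belong to $T(U)$. We have
$$
\Theta(u^*)=[[u',v],v']+[[u',v'],v].
$$
This is nonzero, since the two brackets form a basis of the multilinear part of the free Lie algebra on $u',v,v'$.

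In both cases $\Theta(u^*)$ is a nonzero homogeneous element involving both $U_1$ and $U_2$. Hence $q(\Theta(u^*))\ne0$. $\square$

We call a group of rank $r$ in $\mathfrak N$ *almost split* if its quotient by the normal closure of some $\lfloor r/7\rfloor$ elements is a coproduct of two groups, each of rank at least $r/21$.

**Proposition 3.7.** *The proportion of $\Theta\in T(V)$ for which $G_\Theta$ is almost split tends to zero as $r\to\infty$.*

*Proof.* Put $k=\lfloor r/7\rfloor$ and $\rho=\lceil r/21\rceil$. If $G_\Theta$ is almost split, then by Lemma 3.5 it satisfies (6) for some data $r_1,r_2,\pi,\nu_1,\dots,\nu_k$ with $r_1,r_2\ge\rho$ and $r_1+r_2\le r$. There are at most $r^2p^{r^2+kr^2}$ choices of the data.

Fix the data. Condition (6) says that $q\circ\pi_*\Theta$ belongs to
$$
\operatorname{Hom}\Big(U^*,\ \sum_j q[\nu_j,U]\Big),
$$
a space of dimension at most $kr^2$. Since $\pi_*$ is onto, Lemma 3.6 shows that the map $\Theta\mapsto q\circ\pi_*\Theta$ has rank at least $\binom\rho2^2$. So (6) defines a subspace of $T(V)$ of codimension at least $\binom\rho2^2-kr^2$.

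The proportion in question is therefore at most
$$
r^2\,p^{\,r^2+2kr^2-\binom\rho2^2}.
$$
The positive terms in the exponent are $O(r^3)$, and the negative term has order $r^4$. $\square$

### 3.5. End of the proof

Let $p$ be an odd prime divisor of $n$, and let $m$ be odd and large. By Proposition 3.7, there is $\Theta\in T(V)$ such that $G_\Theta$ is not almost split. By Proposition 3.3, there is $\beta\in B_m$ with $G(\hat\beta)\cong G_\Theta$.

Let $L'$ be $n$-equivalent to $\hat\beta$. Then $G(L')\cong G_\Theta$ by Proposition 2.2(b). If $w(L')\le r/7$, then Lemma 3.4 with $k=\lfloor r/7\rfloor$ shows that $G_\Theta$ is almost split, because $r/3-2r/7=r/21$. This contradiction gives $w(L')>(m-1)/7$.

If $n$ has no odd prime divisor, then $4$ divides $n$, and §3.1 applies.

Finally, let $n$ be odd and suppose that $\hat\beta$ is not a knot. Then for some $i$ the points $i$ and $i+1$ lie in different cycles of the permutation of $\beta$. Replacing $\beta$ by $\beta\sigma_i^n$ is an $n$-move which decreases the number of components. Repeating this, we obtain a knot. $\square$

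## 4. Equivalence classes and Markov traces

### 4.1. The number of classes

**Proposition 4.1.** *Let $p$ be an odd prime, let $m\ge5$ be odd, and let $r=m-1$. Then closed $m$-braids represent at least $p^{\binom r4-2r^2}$ different $p$-equivalence classes.*

*Proof.* For any four basis vectors of $V$, the proof of Lemma 3.6 gives a nonzero element of $T(V)$ of degree one in each of them. Hence $\dim T(V)\ge\binom r4$.

An isomorphism $G_\Theta\to G_{\Theta'}$ lifts to an automorphism of $F$. So $\operatorname{im}\Theta'$ is the image of $\operatorname{im}\Theta$ under an element of $GL(V)$. For fixed $\Theta$ there are at most $p^{r^2}$ such subspaces. Each has dimension at most $r$, so it is the image of at most $p^{r^2}$ maps $\Theta'$.

Thus each isomorphism type of group occurs for at most $p^{2r^2}$ tensors. It remains to apply Propositions 3.3 and 2.2(b). $\square$

**Example 4.2.** Let $p=3$ and $m=5$. Then $T(V)$ is one-dimensional, and a nonzero $\Theta$ maps $V^*$ onto $\Lambda^3V$. So the closure of $\delta_5=(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$ has the group $F/\gamma_3F$ of order $3^{10}$, while the trivial link with five components has the group $F$ of order $3^{14}$. This recovers the obstruction found in [3].

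### 4.2. Markov traces

Let $H_m=\mathbb CB_m/(\sigma_1^n-1)$. By a *Markov trace* on this tower we mean a family of linear forms $t_m:H_m\to\mathbb C$ such that
$$
t_m(xy)=t_m(yx),\qquad t_{m+1}(x\sigma_m^{\pm1})=t_m(x)\qquad(x,y\in H_m).
$$
On quadratic Hecke algebras, and on Funar's quotient of the cubic ones [5], Markov traces are determined by their values on trivial braids. For the full tower, no family of links of bounded width suffices.

**Corollary 4.3.** *a) Let $n\ge3$. For every $k$ there is a nonzero Markov trace on $(H_m)$ which vanishes on all braids, with any number of strings, whose closures have width at most $k$.*

*b) If $n=p$ is an odd prime and $m\ge5$ is odd, then the restrictions of Markov traces to $H_m$ span a space of dimension at least $p^{\binom{m-1}4-2(m-1)^2}$.*

*Proof.* The characteristic function of an $n$-equivalence class, evaluated on closures of braids, is a Markov trace. So (a) follows from Theorem 2.3, and (b) follows from Proposition 4.1. $\square$
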